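# A stretched-exponential correction to the Arrhenius law for metastable systems driven by Lévy noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weak Lévy noise with exponential tails lowers the effective barrier $S$ between metastable states. For noise whose most probable transition paths can jump, published refinements of the Arrhenius law $e^{S/\epsilon}$ are formal and multiply it by a power of $\epsilon$. We determine the next term of the exponent rigorously. The setting is a bistable gradient system in any dimension, driven by Gaussian noise and by jumps along one axis with tails $|u|^{-1-\alpha}e^{-\theta|u|}$, $\alpha>1$. The mean first passage time satisfies
$$\log\mathbb E\tau=S/\epsilon+(K+o(1))\,\epsilon^{-1/3}(\log1/\epsilon)^{2/3},$$
where $K$ is an explicit integral along a most probable path. No uniqueness or nondegeneracy of that path is assumed. In one dimension $K=0$. In higher dimensions $K$ can be positive, as we prove for a quartic double well, and then no power of $\epsilon$ can serve as the prefactor.

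## 1. Introduction

Noise-activated escape from a potential well sets the time scale of many physical and chemical processes. For Gaussian noise of variance $\epsilon$, Kramers [1] found a mean escape time asymptotic to a constant times $e^{S/\epsilon}$. Freidlin and Wentzell [2] proved the exponent in great generality, and Bovier, Eckhoff, Gayrard and Klein [3] proved the constant for gradient systems.

Jumps change this picture. Imkeller and Pavlyukevich [4] showed that heavy tails give polynomial escape times, and with Wetzel [5] they treated lighter tails at a fixed jump rate. An Arrhenius law survives when the jumps have size $\epsilon$ and rate $1/\epsilon$. De Oliveira Gomes and Högele [6] proved leading-order exit estimates in this scaling for exponentially light jumps.

Baule and Sollich [7] derived the one-dimensional barrier by path integrals and showed that it lies below the Gaussian barrier of equal variance. They found that the optimal path can jump when the cumulant-generating function is finite at the edge of its domain, and that such a jump changes the prefactor by a power of $\epsilon$. Yuan [8], whose paper is our starting point, obtains the same barrier formula and inequality and proposes $n$-dimensional gradient systems as a next step.

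The closest work is that of Pan and Schorlepp [9], who derive prefactors formally, in any dimension and on a finite time horizon. They identify a further kind of optimal motion, the *saturated arc*, on which the path is continuous while its momentum stays at the edge of the domain. They observe that fluctuations on such arcs are not Gaussian, expect a different power of $\epsilon$, and leave the prefactor undetermined.

We settle this question for transition times at the level of the second term of the exponent. A saturated arc produces a stretched exponential, and we compute its constant. The theorem also gives a proof of the leading exponent of [7, 8] for this class of noise, in every dimension.

Some ingredients are classical. Mollified Hamilton–Jacobi subsolutions are used as in Dupuis and Wang [10]. The coefficient $k$ below is Kelley's coefficient for singular arcs [11]. The optimal spacing of jumps is analogous to the quantizer calculation of Panter and Dite [12].

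Section 2 presents the model and the theorem. Section 3 proves matching bounds on the transition probability. Section 4 deduces the mean first passage time and treats the line and a quartic double well. Section 5 concludes.

## 2. Metastable systems with Lévy forcing

Write $x=(y,z)\in\mathbb R^{n-1}\times\mathbb R$, $n\ge1$, and let $e$ be the unit vector along $z$. We study
$$dX_t=-\nabla V(X_t)\,dt+d\eta_t,\qquad \eta_t=\sqrt{\epsilon D}\,B_t+\epsilon Z_{t/\epsilon}\,e .\tag{2.1}$$
Here $D>0$, $B$ is a Brownian motion in $\mathbb R^n$, and $Z$ is an independent centred pure-jump Lévy process with Lévy measure $\nu$. For $n=1$ and $\nu(du)=\lambda\rho(u/h)\,du/h$, this is the weak-noise scaling of [7, 8]. We assume the following.

**(N)** The measure $\nu$ is symmetric. For $|u|\ge u_0$ it has a density between two positive multiples of $|u|^{-1-\alpha}e^{-\theta|u|}$, where $\theta>0$ and $\alpha>1$.

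**(V)** $V\in C^4$, and $x\cdot\nabla V\ge c|x|$ for $|x|\ge r_0\ge1$. There are exactly three critical points, all nondegenerate: minima $x_\pm$, and a saddle $x_*$ joined to $x_+$ by a flow line of $\dot x=-\nabla V$.

Fix closed balls $B_+$ and $B_+'$ centred at $x_+$, the second of twice the radius, with $(x-x_+)\cdot\nabla V>0$ on $B_+'\setminus\{x_+\}$. Let $\tau$ be the hitting time of $B_+$.

The cumulant-generating function of the noise is
$$\Psi(p)=\tfrac D2|p|^2+\psi(p_z),\qquad\psi(q)=\int(e^{qu}-1-qu)\,\nu(du).$$
It is $C^1$ on the closed strip $|p_z|\le\theta$ and infinite outside it. Its Legendre transform $L$ has a Lipschitz gradient and satisfies $c|v|-C\le L(v)\le|v|^2/2D$. It is affine in $v_z$ on each side of $|v_z|\ge v_*:=D\theta+\psi'(\theta)$.

Let $x(\cdot)$ be a path of bounded variation whose singular part $x^s$ is parallel to $e$. Its action is
$$I(x)=\int L(\dot x+\nabla V(x))\,dt+\theta\operatorname{Var}(x^s),$$
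and all other paths have infinite action. Equivalently, $I$ is the supremum over partitions of $\sum\Delta t\,L(\Delta\bar\eta/\Delta t)$, where $\bar\eta=x+\int\nabla V(x)\,dt$ is the driving noise [13, 14]. Hence $I$ is lower semicontinuous under bounded pointwise convergence.

Let $Q(x,x')$ be the infimum of $I$ over paths of any duration from $x$ to $x'$, and put $S=Q(x_-,x_+)$. An *instanton* is a path $\gamma$ on $\mathbb R$ with $\gamma(-\infty)=x_-$, $\gamma(+\infty)\in\{x_*,x_+\}$ and $I(\gamma)=S$. Along it define
$$p=\nabla L(\dot\gamma+\nabla V(\gamma)),\qquad m=(|\dot\gamma_z+V_z(\gamma)|-v_*)_+,\qquad k=p\cdot\nabla V_{zz}(\gamma),$$
$$\kappa=\tfrac12(\alpha-1)^{2/3}(k_+m^2)^{1/3},\qquad K(\gamma)=\int_{\mathbb R}\kappa\,dt,\qquad K=\inf_\gamma K(\gamma).$$

**Theorem 2.1.** *Under (N) and (V), instantons exist, $S>0$ and $K<\infty$. As $\epsilon\to0$,*
$$\boxed{\ \log\mathbb E_{x_-}\tau=\frac S\epsilon+(K+o(1))\,\epsilon^{-1/3}\Big(\log\frac1\epsilon\Big)^{2/3}.\ }$$
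*If $n=1$, then $K=0$. For every $n\ge2$ there are quartic potentials and noises with $K>0$.*

The scale has a simple explanation. Exponential tilting can supply a forcing of at most $v_*$, so the excess $m$ must come from individual large jumps. Jumps of size $a$ arrive at rate $m/a$, and each costs about $(\alpha-1)\log(a/\epsilon)$. They also make the path a sawtooth, which costs $ka^2/24\epsilon$ per unit time. The two costs balance when $a^3$ is of order $\epsilon\log(1/\epsilon)$.

## 3. Non-Gaussian escape probabilities

We use the scales
$$\ell=\log\tfrac1\epsilon,\qquad a=(\epsilon\ell)^{1/3},\qquad\Lambda=\frac{a^2}\epsilon=\frac\ell a,\qquad w=\frac{\epsilon^{1/3}}\ell,\qquad\delta=\frac w\ell,$$
and put $\beta=\min(\alpha,3/2)$. Constants $c,C$ do not depend on $\epsilon$, and $\|\cdot\|$ is the $L^2(dt)$ norm. In this section we also assume that the derivatives of $V$ of orders one to four are bounded. This assumption is removed in Section 4.1.

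### 3.1. Optimal paths

Put $H(x,p)=\Psi(p)-p\cdot\nabla V(x)$. If $U\in C^1$ and $|U_z|\le\theta$, Young's inequality gives
$$U(x(t))-U(x(s))\le I_{[s,t]}(x)+\int_s^tH(x,\nabla U(x))\,dr.\tag{3.1}$$
For a small $c_0>0$,
$$H(x,c_0\nabla V)\le-c|\nabla V|^2.\tag{3.2}$$
Applying (3.1) to an increasing function of $V$ near $x_-$, continued by a constant, shows that $S>0$.

The function $Q$ obeys the triangle inequality and vanishes along flow lines. Straight paths show that $Q(x,x')\le C|x-x'|$, and that $Q(x,x')\le C|x-x'|^2$ if either point is critical. Set
$$W=Q(x_-,\cdot),\qquad\widetilde W=-Q(\cdot,x_+).$$
At a point of differentiability, $\nabla W\cdot v\le L(v+\nabla V)$ for all $v$. Thus $H(x,\nabla W)\le0$ almost everywhere, and the same holds for $\widetilde W$. At $x_*$ and on the basin of $x_+$ we have $\widetilde W=0$ and $W\ge S$. By (3.1) and (3.2), $W$ has bounded sublevel sets.

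**Lemma 3.1.** *If $x$ minimizes $I$ between its endpoints, then $p=\nabla L(\dot x+\nabla V(x))$ is Lipschitz, and there is a finite signed measure $\mu$ with*
$$dx=(\nabla\Psi(p)-\nabla V(x))\,dt+e\,d\mu,\qquad\dot p=\nabla^2V(x)p,\qquad p_z=\pm\theta\text{ on }\operatorname{supp}\mu^\pm.\tag{3.3}$$

*Proof.* The vector $\dot x+\nabla V$ is a subgradient of $\Psi$ at $p$. It therefore equals $\nabla\Psi(p)$ plus a multiple of $e$, which vanishes unless $p_z=\pm\theta$ and then has that sign. Let $\mu$ be this multiple of $dt$ plus $dx^s_z$. Smooth variations give the equation for $p$.

Now take a variation vanishing at the ends, whose derivative is smooth apart from a singular part $\chi\,dx^s$ with $\chi$ bounded. After integration by parts, the first variation is $\int\chi\,(\theta|dx_z^s|-p_z\,dx_z^s)$. It vanishes for all $\chi$, which gives the last condition. ∎

Consequently $I(x)=\int p\cdot d\bar\eta-\int\Psi(p)\,dt\ge\frac D2\|p\|^2$, and $m$ is the density of the absolutely continuous part of $|\mu|$. Define the continuous functions
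$$k(x,p)=p\cdot\nabla V_{zz},\qquad g(x,p)=p\cdot\nabla^2V_z\,(\nabla V-\nabla\Psi(p))-\nabla V_z\cdot\nabla^2V\,p.$$

**Lemma 3.2.** *Let (3.3) hold on an open interval on which $p_z>-\theta$. Suppose that $k\ge k_0>0$ along the path and along the segments it jumps over. Then $d\mu=(g/k)\mathbf 1_{\{p_z=\theta\}}dt$. If also $g>0$, the contact set $\{p_z=\theta\}$ is an interval.*

*Proof.* The function $q=\dot p_z=p\cdot\nabla V_z(x)$ satisfies $dq=-g\,dt+\tilde k\,d\mu$. Here $\tilde k\ge k_0$ is $k$, averaged over the segment at a jump. If $s\le t$ are contact times, then $q(s-)\ge0\ge q(t+)$, so $k_0\mu[s,t]\le C(t-s)$.

Since $\mu$ is carried by the contact set, it has a bounded density. Then $q$ is Lipschitz and vanishes on that set, so $\dot q=0$ almost everywhere on it. This gives the density. If $g>0$, then $p_z$ is concave off the contact set, so it cannot leave $\theta$ and return. ∎

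The case $p_z=-\theta$ follows by reflection. We call an open interval a *saturated arc* if on it $|p_z|=\theta$, $k>0$, and $|\mu|=m\,dt$ with $m$ continuous and positive.

Apply Lemma 3.2 near each continuity time with $k>0$. It shows that the nonatomic part $|\mu|^c$, restricted to $\{k>0\}$, is carried by the saturated arcs. In particular, $K(\gamma)$ is the integral of $\kappa$ over these arcs.

For an instanton, the triangle inequality forces
$$I_{(-\infty,t]}(\gamma)=W(\gamma(t)),\qquad I_{[t,\infty)}(\gamma)=Q(\gamma(t),x_+).$$
So $\gamma$ minimizes on every interval, even among paths of different duration. The linear equation for $p$ gives
$$|p(t)|^2\le C\min(I_{[t-1,t]},I_{[t,t+1]}).$$
Hence $\mu$ has compact support and $K(\gamma)<\infty$. We can also fix $S_0\in(0,S)$, independent of $\gamma$, such that $|p|<\theta$ up to any time at which $W(\gamma)\le S_0$.

**Lemma 3.3.**

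*(i) Let $x^j$ be paths on $[0,T_j]$, $T_j\to\infty$, with $W(x^j(0))\le S_0$, $W(x^j(1))\ge S_0/2$ and*
$$W(x^j(0))+I(x^j)+Q(x^j(T_j),x_+)\to S.$$
*Then a subsequence converges pointwise on $[0,\infty)$ to an instanton. In particular, instantons exist.*

*(ii) An instanton has a piece of duration at most $C\ell$ that contains $\operatorname{supp}\mu$, whose ends are within $\epsilon$ of $\gamma(\mp\infty)$, and at whose ends $|p|\le C\epsilon$.*

*Proof.* (i) Extend $x^j$ to negative times by a nearly optimal path from $x_-$, preceded by the constant $x_-$. Helly's theorem gives a pointwise limit $\gamma$. By lower semicontinuity,
$$W(\gamma(s))+I_{[s,t]}(\gamma)+Q(\gamma(t),x_+)\le S\qquad(s<t).$$
Thus $I(\gamma)\le S$ and $W(\gamma(\cdot))$ is nondecreasing.

By (3.1) and (3.2), $\int|\nabla V(\gamma)|^2dt<\infty$. The oscillation of $\gamma$ on $[t,t+1]$ therefore tends to zero, and $\gamma$ converges to critical points at $\pm\infty$. Monotonicity gives $\gamma(-\infty)=x_-$ and $\gamma(+\infty)\ne x_-$, so $I(\gamma)=S$. For existence, apply this to suitably shifted minimizing sequences for $S$.

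(ii) For large $t$, (3.1) and (3.2) give
$$\int_t^\infty|\nabla V(\gamma)|^2\le C|\gamma(t)-\gamma(\infty)|^2\le C|\nabla V(\gamma(t))|^2.$$
The left side therefore decays exponentially, which provides the right endpoint. The action remaining there is $O(\epsilon^2)$, so $|p|\le C\epsilon$. The left endpoint is found in the same way. ∎

**Tilting.** Let $(\bar x,p,\mu)$ satisfy (3.3), let $X$ be driven by $\eta$, and put $\Delta=X-\bar x$. Define
$$R=-p\cdot[\nabla V(X)-\nabla V(\bar x)-\nabla^2V(\bar x)\Delta].$$
Integration by parts gives
$$\int p\cdot d\eta-\int\Psi(p)\,dt=I(\bar x)+[p\cdot\Delta]-\int R\,dt,\tag{3.4}$$
where the bracket is the difference of the endpoint values.

Let $\tilde{\mathbb P}$ have as density the exponential of (3.4) divided by $\epsilon$. Under $\tilde{\mathbb P}$,
$$\eta=\int\nabla\Psi(p)\,dt+\sqrt{\epsilon D}\,\tilde B+\tilde Ze.$$
Here $\tilde B$ is a Brownian motion, and $\tilde Z$ is an independent compensated sum of jumps $\epsilon u$ with intensity $\epsilon^{-1}e^{p_zu}\nu(du)\,dt$. For $|u|\ge u_0$, the density of $e^{p_zu}\nu$ is at most $C|u|^{-1-\alpha}$. For any event $\Omega$,
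$$\mathbb P(\Omega)=e^{-I(\bar x)/\epsilon}\,\tilde{\mathbb E}\Big[e^{(\int R\,dt-[p\cdot\Delta])/\epsilon};\Omega\Big].\tag{3.5}$$

### 3.2. Exponential supermartingales

Let $\mathcal L$ be the generator of (2.1). A subscript $\delta$ denotes convolution with the probability density $\varphi_\delta(\xi)\propto\exp(-\sqrt{1+|\xi/\delta|^2})$. Note that $|\nabla\log\varphi_\delta|\le1/\delta$.

**Lemma 3.4.** *Let $U$ be Lipschitz with $H(x,\nabla U)\le-G(x)\le0$ almost everywhere. Then both $H(x,\nabla U_\delta)$ and $\epsilon e^{-U_\delta/\epsilon}\mathcal Le^{U_\delta/\epsilon}$ are at most $-G_\delta+C\delta^2$. The constant depends on $U$ only through its Lipschitz constant.*

*Proof.* Fix $x$ and let $\xi$ have law $\varphi_\delta$. Put $P=\nabla U(x-\xi)$, $p=\mathbb EP=\nabla U_\delta(x)$ and $v^2=\mathbb E|P-p|^2$. Strong convexity gives $\Psi(p)\le\mathbb E\Psi(P)-Dv^2/2$. Splitting $P=p+(P-p)$ and using the symmetry of $\xi$,
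$$|\mathbb E[P\cdot(\nabla V(x)-\nabla V(x-\xi))]|\le C\delta^2+C\delta v.$$
Hence
$$H(x,p)\le-G_\delta-Dv^2/4+C\delta^2.\tag{3.6}$$

The generator expression exceeds $H(x,p)$ by
$$\frac{\epsilon D}2\operatorname{tr}\nabla^2U_\delta+\int(e^{\Theta(u)}-e^{p_zu})\,\nu(du),\qquad\Theta(u)=\frac{U_\delta(x+\epsilon ue)-U_\delta(x)}\epsilon.$$
With $\omega=\epsilon/\delta$, the first term is at most $C\omega v$.

For the second term it suffices to treat $u>0$. Put $v_1=\mathbb E|P_z-p_z|$, so that $v_1\le v$ and $v_1\le2(\theta-p_z)$. The bound on $\nabla\log\varphi_\delta$ gives
$$|\partial_zU_\delta(x+re)-p_z|\le2v_1r/\delta\qquad(0\le r\le\delta).$$
For $u\le1/(4\omega)$ it follows that $|\Theta(u)-p_zu|\le v_1\omega u^2\le(\theta-p_z)u/2$. Therefore
$$e^{\Theta(u)}-e^{p_zu}\le v_1\omega u^2e^{\theta u-v_1u/4}.$$
By (N), this integrates to at most $C\omega v^{\beta-1}$. For larger $u$, the bound $\Theta(u)\le\theta u$ gives a contribution of at most $C\omega^\beta$.

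Young's inequality absorbs $v$ into the negative term of (3.6), leaving $C(\omega^2+\omega^{2/(3-\beta)}+\omega^\beta)$. All three exponents exceed one and $\omega=\epsilon^{2/3}\ell^2$, so this is $o(\delta^2)$. ∎

By Itô's formula,
$$\exp\Big\{\epsilon^{-1}\Big[U_\delta(X_t)+\int_0^t(G_\delta(X_s)-C\delta^2)\,ds\Big]\Big\}\quad\text{is a supermartingale.}\tag{3.7}$$
Over times $O(\ell^3)$, the term $C\delta^2$ contributes only $o(\Lambda)$ to the exponent.

### 3.3. The cost of a saturated arc

**Lemma 3.5.** *Let $\mathcal J$ be a compact subinterval of a saturated arc of an instanton $\gamma$, and let $0<\iota<1$. For every sufficiently short $[t,t+\sigma]\subset\mathcal J$ there is $r>0$ such that, for small $\epsilon$ and $|x-\gamma(t)|\le r$,*
$$\mathbb E_x\Big[e^{(W_\delta(X_\sigma)-W_\delta(x))/\epsilon};\,|X_\sigma-\gamma(t+\sigma)|\le r\Big]\le\exp\Big(-(1-\iota)\Lambda\int_t^{t+\sigma}\kappa\Big).$$

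*Proof.* Assume $p_z=\theta$ on the arc. Take $k_0<k(t)$ and $m_0<m(t)$, as close to these values as desired. Choose a ball $O$ about $\gamma(t)$ and a neighbourhood of $p(t)$ on which
$$k\ge k_1>k_0,\qquad m_0\le g/k\le C,\qquad p_z>0.$$
Their radii can be taken uniform in $t\in\mathcal J$ and independent of $\sigma$.

*Step 1: local concavity.* Consider two paths in $O$ with the same starting point, and a momentum in the chosen neighbourhood. Let $\xi$ be the difference of their noises. Taylor's formula gives $R\le-k_1\Delta_z^2/2+C|\Delta_y||\Delta|$, and the equation of motion gives $\|\Delta-\xi\|\le C\sigma\|\Delta\|$. So for small $\sigma$ and any splitting $\xi=\zeta e+\xi'$,
$$\int R\,dt\le-\frac{k_0}2\|\zeta\|^2+C\|\xi'\|^2.\tag{3.8}$$

*Step 2: nearby minimizers.* Let $x$ and $x'$ be within $r\le\sigma$ of $\gamma(t)$ and $\gamma(t+\sigma)$. Let $(\bar x,\bar p,\bar\mu)$ be a minimizer from $x$ to $x'$ in time $\sigma$. Its action is $O(\sigma)$, so it stays in $O$.

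If its endpoints are those of $\gamma$, then convexity of $L$, (3.4) and (3.8) give
$$I(\bar x)-I_{[t,t+\sigma]}(\gamma)\ge\frac{k_0}2\|\xi_z\|^2+\Big(\frac1{2D}-C\sigma^2\Big)\|\dot\xi_y\|^2.$$
Thus $\gamma$ is the unique minimizer between its own endpoints.

As $r\to0$, Helly's theorem shows that $\bar x\to\gamma$ almost everywhere. The momenta $\bar p$ are bounded and uniformly Lipschitz. The relations (3.3) pass to the limit and determine the momentum, so $\bar p\to p$ uniformly and $\bar\mu\to m\,dt$ weakly.

For small $r$, Lemma 3.2 therefore applies to $\bar x$. Its contact set is an interval $J$, on which $\bar\mu$ has a density $\bar m\in[m_0,C]$. Since $m>0$, we have $|J|\to\sigma$ as $r\to0$.

*Step 3: reduction to one dimension.* By the exponential maximal inequality, $X$ leaves $O$ before time $\sigma$ with probability at most $e^{-c/\epsilon}$, where $c$ does not depend on small $\sigma$. The weight in the lemma is at most $e^{C\sigma/\epsilon}$, so these paths are negligible.

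For the other paths, use (3.5) and (3.8) with $\zeta_s=\tilde Z_s-\bar\mu[0,s]$ and $\xi'=\sqrt{\epsilon D}\,\tilde B$. Since $\tilde{\mathbb E}e^{C\|\tilde B\|^2}\le2$ for small $\sigma$,
$$\mathbb P_x(|X_\sigma-x'|\le\epsilon,\ X\text{ stays in }O)\le Ce^{-I(\bar x)/\epsilon}\,\tilde{\mathbb E}e^{-k_0\|\zeta\|^2/2\epsilon}.\tag{3.9}$$

*Step 4: the sawtooth bound.* Fix $0<\kappa_0<\frac12(\alpha-1)^{2/3}(k_0m_0^2)^{1/3}$. Then
$$\frac1{m_0}\int\Big(\kappa_0-\frac{k_0v^2}2\Big)_+dv=\frac{4\kappa_0}{3m_0}\sqrt{\frac{2\kappa_0}{k_0}}<\frac23(\alpha-1).$$
So there is a smooth $\Phi$ with compactly supported derivative such that
$$m_0\Phi'(v)\ge(\kappa_0-k_0v^2/2)_+,\qquad\operatorname{osc}\Phi<\tfrac23(\alpha-1).$$
Put $\phi(\zeta)=\ell\,\Phi(\zeta/a)$. On $J$ we have $d\zeta=d\tilde Z-\bar m\,ds$, and
$$-\bar m\phi'(\zeta)-k_0\zeta^2/2\epsilon\le-\kappa_0\Lambda.$$

The jump part of the generator, applied to $e^\phi$ and divided by $e^\phi$, is
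$$\frac1\epsilon\int\big[e^{\phi(\zeta+\epsilon u)-\phi(\zeta)}-1-\epsilon u\phi'(\zeta)\big]e^{\bar p_zu}\,\nu(du).$$
We have $|\phi'|\le C\Lambda$ and $|\phi''|\le C\Lambda^2$. For $|u|\le a^{-2}$ the bracket is at most $Ca^4u^2$, which contributes $O(\Lambda a^{2\beta-2})$. For $|u|>a^{-2}$ it is at most $\epsilon^{-\operatorname{osc}\Phi}+Ca^2|u|$, which contributes $O(\Lambda a^{2\alpha-2}\epsilon^{-\operatorname{osc}\Phi})$. Both contributions are $o(\Lambda)$.

The resulting supermartingale on $J$ gives
$$\tilde{\mathbb E}e^{-k_0\|\zeta\|^2/2\epsilon}\le e^{C\ell-(\kappa_0-o(1))\Lambda|J|}.$$
Finally, $W_\delta(x')-W_\delta(x)\le I(\bar x)+C\delta^2$ by (3.1) and Lemma 3.4. Summing (3.9) over an $\epsilon$-net of $O(\epsilon^{-n})$ points $x'$ proves the lemma. ∎

### 3.4. Upper bound on the transition probability

**Proposition 3.6.** *Uniformly for $|x-x_-|\le w$,*
$$\mathbb P_x(\tau\le2\ell^3)\le e^{-S/\epsilon-(K-o(1))\Lambda}.$$

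*Proof.* Fix $\iota>0$.

*Step 1: a finite cover.* A *cylinder* consists of finitely many nonoverlapping intervals $[s_i,t_i]\subset(0,\infty)$ and open balls $O_i,O_i'$, all with rational data. A path lies in it if $x(s_i)\in O_i$ and $x(t_i)\in O_i'$ for all $i$. Call it *good* if there are numbers $\kappa_i$ with $\sum\kappa_i\ge K-\iota$ such that, for small $\epsilon$,
$$\sup_{x\in O_i}\mathbb E_x\big[e^{(W_\delta(X_{t_i-s_i})-W_\delta(x))/\epsilon};X_{t_i-s_i}\in O_i'\big]\le e^{-\kappa_i\Lambda}.$$
The cylinder with no intervals is allowed. The *core* of a cylinder is obtained by halving the radii.

An instanton with $W(\gamma(0))\le S_0$ has all its saturated arcs in $(0,\infty)$. By Lemma 3.5, it lies in the core of a good cylinder.

We claim that there are finitely many good cylinders, an integer $T_1$ beyond all their times, and $c_1>0$ with the following property. Every path on $[0,T_1]$ that lies in none of their cores, and has $W(x(0))\le S_0$ and $W(x(1))\ge S_0/2$, satisfies
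$$W(x(0))+I(x)+Q(x(T_1),x_+)\ge S+c_1.\tag{3.10}$$
Otherwise, enumerate the countably many good cylinders and take a counterexample for the first $j$ of them, with $c_1=1/j$ and $T_1\ge j$. By Lemma 3.3(i), a subsequence converges pointwise to an instanton. That instanton lies in an open core, which is a contradiction.

*Step 2: paths outside the cover.* Let $\Omega$ be the event that $W(X_1)\ge S_0$ and $X$ lies in none of these cylinders. We show that, for $W(x)\le S_0$,
$$\mathbb E_x\big[e^{-Q(X_{T_1},x_+)/\epsilon};\Omega\big]\le e^{(W(x)-S-c_1/2)/\epsilon}.\tag{3.11}$$

Let $\eta'$ be the polygonal interpolation of $\eta$ on a grid of mesh $1/N$ that contains all the times involved. Let $X'$ be the path driven by $\eta'$. At grid times, Gronwall's lemma gives
$$|X-X'|\le C\|\eta-\eta'\|_{L^1}\le\frac CN\sum_{\text{cells}}\operatorname{osc}\eta.$$
By Doob's inequality, $\mathbb E\exp(c\sum\operatorname{osc}\eta/\epsilon)\le C_Ne^{C/\epsilon}$, with $C$ independent of $N$. Given $r>0$, we can therefore fix $N$ so that the grid error exceeds $r$ with probability at most $e^{-(S+c_1)/\epsilon}$.

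If the error is at most $r$, with $r$ small, and $\Omega$ occurs, then $X'$ satisfies (3.10). Moreover, $I(X')/\epsilon$ is a finite sum of independent terms, one for each cell and coordinate. By Chernoff's bound, each term exceeds $s$ with probability at most $2e^{-s}$. Hence $\mathbb Ee^{(1-r)I(X')/\epsilon}\le C_{N,r}$. The left side of (3.11) is thus at most
$$C_{N,r}\,e^{-(1-r)(S+c_1-W(x)-Cr)/\epsilon}+e^{-(S+c_1)/\epsilon},$$
which proves (3.11) for small $r$.

*Step 3: summation.* After $\tau$, the process stays in $B_+'$ for a time $T_1+1$ with probability at least $1/2$, because it follows the flow on bounded time intervals. Hence
$$\mathbb P_x(\tau\le2\ell^3)\le2\sum_{0\le j<j'\le2\ell^3+1}\mathbb P_x\big(W(X_j)\le S_0\le W(X_{j+1}),\ X_{j'+T_1}\in B_+'\big).$$

Suppose first that $X_{j+\cdot}$ lies in one of the good cylinders. We have $W_\delta(x)\le Cw^2$, and $W_\delta\ge S-C\delta^2$ on $B_+'$. Use the defining bound on the intervals of the cylinder, and (3.7) with $U=W$ at all other times. The probability is at most $e^{-S/\epsilon-(K-\iota-o(1))\Lambda}$.

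Otherwise, use (3.7) with $U=W$ before time $j$, then (3.11), and then (3.7) with $U=\widetilde W$ after time $j+T_1$. The probability is at most $e^{-(S+c_1/2-o(1))/\epsilon}$. There are $O(\ell^6)$ terms, and $\iota$ is arbitrary. ∎

### 3.5. Lower bound on the transition probability

**Lemma 3.7.** *Let $\gamma$ on $[0,T]$, $T\le C\ell$, be either the piece of a fixed instanton given by Lemma 3.3(ii), or any flow line, with $p=0$, $\mu=0$ and $K(\gamma)=0$. If $|x-\gamma(0)|\le Cw$, then*
$$\mathbb P_x(|X_T-\gamma(T)|\le C'w)\ge e^{-I(\gamma)/\epsilon-(K(\gamma)+o(1))\Lambda}.$$

*Proof.* We use (3.5) with $\bar x=\gamma$. For a flow line, Step 1 is void and no large jump is prescribed in Step 2.

*Step 1: replacing $\mu$ by atoms.* Fix a large $A$ and a finite union $\mathcal J$ of compact subintervals of saturated arcs. Divide $\mathcal J$ into $N_1$ cells of length $(2+o(1))\,a\,((\alpha-1)/km^2)^{1/3}$. Move the mass of each cell to its barycentre.

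Cut the rest of a fixed interval containing $\operatorname{supp}\mu$ wherever $t+|\mu|(-\infty,t]$ crosses a multiple of $Aa$. Keep any atoms at the cuts. Each open cell has length and mass at most $Aa$, and $\mu$ has one sign on it. Move its mass to the two extreme points of its support, preserving the barycentre. This gives $N_2\le C/(Aa)$ further atoms, with $C$ independent of $A$ and $\mathcal J$. Every atom sits at a time when $p_z=\pm\theta$, with the matching sign.

Call the new measure $\mu_\epsilon$, and put $\zeta_t=(\mu_\epsilon-\mu)[0,t]$. Then $\zeta=O(a)$, and $\zeta$ has zero integral on each cell. Since $\nabla V_z(\gamma)$ has bounded variation,
$$\sup_t\Big|\int_0^t\zeta\,\nabla V_z(\gamma)\,ds\Big|=O(a^2).\tag{3.12}$$

On a cell of $\mathcal J$ of length $s$, $\int\zeta^2\sim m^2s^3/12$. Therefore
$$\frac1{2\epsilon}\int_{\mathcal J}k\zeta^2\sim\frac\Lambda3\int_{\mathcal J}\kappa,\qquad\frac23(\alpha-1)\ell N_1\sim\frac{2\Lambda}3\int_{\mathcal J}\kappa.\tag{3.13}$$
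On any other cell, $\int k_+\zeta^2\le A^2a^2\,|\mu|(\text{cell})\sup_{\text{cell}}k_+$. Each atom of $\mu$ is eventually a cut, and $k$ is continuous at all other times. Dominated convergence gives
$$\limsup a^{-2}\int_{\mathcal J^c}k_+\zeta^2\le A^2\int_{\mathcal J^c}k_+\,d|\mu|^c.\tag{3.14}$$

*Step 2: large jumps.* Round the distribution functions of $\mu_\epsilon^\pm$ down to multiples of $w$. List the surviving atoms in time order, at times $s_i$. Give an atom from a cell of $\mathcal J$ the time window $[s_i,s_i+w]$. Give any other atom the window $[s_i+(i-1)\epsilon^2,s_i+i\epsilon^2]$. These windows are disjoint and ordered.

Call a jump large if $|u|>M:=w/(10\epsilon)$. Require exactly one large jump in each window and none elsewhere. Require also that each partial sum of their sizes $\epsilon u$ be within $w/4$ of its rounded target. Given the earlier jumps, each size then ranges over an interval of length $w/2$.

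By (N), the corresponding intensity for a window in $\mathcal J$ is at least
$$cw^2\epsilon^{\alpha-1}a^{-1-\alpha}=\epsilon^{2(\alpha-1)/3+o(1)}.$$
In any other window $|p_z|\ge\theta-C\epsilon$, and the intensity is at least $\epsilon^{\alpha+2}$. The total intensity of large jumps is $O(TM^{-\alpha}/\epsilon)=o(\Lambda)$. The required event therefore has $\tilde{\mathbb P}$-probability at least
$$\exp\{-\tfrac23(\alpha-1)\ell N_1-(\alpha+2)\ell N_2-o(\Lambda)\}.\tag{3.15}$$

*Step 3: small jumps.* Let $Y$ be $\tilde Z$ minus the sum of its large jumps. It is independent of those jumps. We show that
$$\tilde{\mathbb P}\Big(\sup_{t\le T}|Y_t|\le w\Big)\ge e^{-o(\Lambda)}.\tag{3.16}$$

Multiply the intensity on $\pm[M/2,M]$ by $1+c_t^\pm$, chosen so that the added first moment equals that on $\pm(M,\infty)$. By (N), $0\le c_t^\pm\le C$. The second moment of the likelihood ratio is at most $\exp(CTM^{-\alpha}/\epsilon)=e^{o(\Lambda)}$. By Cauchy–Schwarz, it suffices to prove (3.16) under the new law.

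Under that law, $Y$ is a martingale with jumps at most $w/10$ and variance rate at most $C\epsilon M^{2-\beta}$. Let $f(y)=(1-y^2/w^2)_+^2$. For $|y|\ge0.7w$, all jumps stay in a region where $f$ is convex. For $|y|\le0.7w$, we have $f\ge1/4$, while $f''\ge-4/w^2$ everywhere. So the generator applied to $f$ is at least $-CM^{-\beta}\epsilon^{-1}f$. Stopping at the exit from $(-w,w)$ bounds the probability below by $\exp(-CTM^{-\beta}/\epsilon)=e^{-o(\Lambda)}$.

On the events of Steps 2 and 3, write $\tilde Z_t-\mu[0,t]=\zeta_t+\varrho_t$. Then $\varrho=O(w)$, with two exceptions. In the windows of $\mathcal J$, of total length $O(w/a)$, it is $O(a)$. On a further set of length $O(\epsilon/a)$ it is $O(1)$. Hence $\|\varrho\|=o(a)$ and $\varrho_T=O(w)$.

*Step 4: Gaussian steering.* Condition on such a jump path. Put
$$v=\nabla V(\gamma)-\nabla V(X)+\zeta\nabla V_z(\gamma),\qquad\hat B=\tilde B+(\epsilon D)^{-1/2}\int v\,dt.$$
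Then
$$\Delta=\Delta_0+\sqrt{\epsilon D}\,\hat B-\int\zeta\nabla V_z(\gamma)\,dt+(\zeta+\varrho)e.$$
On the event $\sup|\sqrt{\epsilon D}\,\hat B|\le w$, (3.12) gives $\|\Delta-\zeta e\|=o(a)$ and $\Delta_T=O(w)$. Taylor's formula then gives $\|v\|=o(a)$ and
$$\int R\,dt\ge-\frac12\int k_+\zeta^2\,dt-o(a^2).$$

Under the Girsanov measure that makes $\hat B$ a Brownian motion, this event has probability tending to one. On it, the Girsanov martingale has quadratic variation $\|v\|^2/\epsilon D=o(\Lambda)$. By Chebyshev's inequality for the stopped martingale, the event has conditional $\tilde{\mathbb P}$-probability at least $e^{-o(\Lambda)}$.

The boundary term in (3.5) is $O(\epsilon w)$. Collecting (3.13)–(3.16), the coefficient of $\Lambda$ is at most
$$K(\gamma)+\frac{A^2}2\int_{\mathcal J^c}k_+\,d|\mu|^c+\frac CA+o(1).$$
The integral tends to zero as $\mathcal J$ exhausts the saturated arcs. Then let $A\to\infty$. ∎

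**Proposition 3.8.** *We have*
$$\inf_{|x|\le r_0}\mathbb P_x(\tau\le\ell^2)\ge e^{-S/\epsilon-(K+o(1))\Lambda},\qquad\inf_{|x-x_*|\le w}\mathbb P_x(\tau\le\ell^2)\ge e^{-o(\Lambda)}.$$

*Proof.* Along a flow line, $\dot V=-|\nabla V|^2$. Also $|\nabla V|^2\ge c\min(1,\min_i|V-V(x_i)|)$, where $x_i$ are the critical points. So a flow line from $|x|\le r_0$ comes within $\epsilon$ of a critical point in time $O(\ell)$.

From $x_-$, continue with an instanton for which $K(\gamma)$ is arbitrarily close to $K$. From $x_*$, continue with the flow line to $x_+$, which needs time $O(\ell)$ between the $\epsilon$-neighbourhoods. Apply Lemma 3.7 to each of these at most three pieces. ∎

## 4. The mean first passage time

### 4.1. Proof of the expansion

**Long excursions.** Keep the boundedness assumption for now. Let $F=W-c_0V$, and define
$$\chi(r)=\max\Big(w^2,\ \max_i\frac{w^2}{w^2+|r-F(x_i)|}\Big),\qquad U=W-\int_0^F\chi(r)\,dr.$$
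On bounded sets, $|U_\delta-W_\delta|\le Cw^2\ell$. Moreover,
$$\nabla U=(1-\chi(F))\nabla W+\chi(F)\,c_0\nabla V,$$
so convexity and (3.2) give $H(x,\nabla U)\le-c\chi(F)|\nabla V|^2$. Since $|F-F(x_i)|\le C|x-x_i|^2$, this is at most $-cw^2$ at distance $w/2$ or more from the critical points.

Let $B_-$ be the closed ball of radius $w$ about $x_-$. Let $\mathcal G$ be the union of $B_+$ and the closed ball of radius $w$ about $x_*$. Start in $B_-$, and stop at the time $\varsigma$ of the first visit to $\mathcal G$, or of the first visit to $B_-$ after time $1$, whichever is earlier.

We have $\inf_{\mathcal G}U_\delta-\sup_{B_-}U_\delta\ge S-Cw^2\ell$. Hence (3.7) gives
$$\mathbb P_x(X_\varsigma\in\mathcal G,\ \varsigma>\ell^3)\le\exp\{-S/\epsilon-c\ell^3w^2/\epsilon\}.$$
This is negligible, because $\ell^3w^2/\epsilon=\epsilon^{-1/3}\ell\gg\Lambda$. By the second bound in Proposition 3.8,
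$$\mathbb P_x(X_\varsigma\in\mathcal G,\ \varsigma\le\ell^3)\le e^{o(\Lambda)}\,\mathbb P_x(\tau\le2\ell^3).$$
Every cycle that returns to $B_-$ lasts at least one unit of time. Proposition 3.6 therefore yields, uniformly in $t\geq 0$,
$$\mathbb P_{x_-}(\tau\le t)\le(1+t)\,e^{-S/\epsilon-(K-o(1))\Lambda}.\tag{4.1}$$

**General potentials.** Now assume only (V). Take $r_1$ large, and let $\chi_1$ be a smooth radial nonincreasing cutoff from $1$ at $r_1$ to $0$ at $r_1+1$. For large $A$, the potential $\chi_1V+(1-\chi_1)A|x|$ has bounded derivatives and satisfies (V) with the same $c$ and $r_0$.

Put $\langle x\rangle=\sqrt{1+|x|^2}$, and fix a small $c'>0$ independent of $r_1$. For both potentials, and for $|x|\ge r_0$,
$$H(x,c'\nabla\langle x\rangle)\le0,\qquad\mathcal Le^{c'\langle x\rangle/\epsilon}\le0.$$
For large $r_1$, the first inequality shows that paths from $x_-$ with action at most $S+1$ stay in $|x|<r_1$. So the two potentials have the same $S$, the same instantons and the same $K$.

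The second inequality shows that, from $|x|\le r_0$, the process reaches $|x|\ge r_1$ by time $t$ with probability at most
$$(1+t)e^{(C-c'r_1)/\epsilon}\le(1+t)e^{-(S+1)/\epsilon}.$$
Thus (4.1) and the first bound of Proposition 3.8 hold for the original $V$.

**Conclusion.** Choosing $t$ so that the right side of (4.1) equals $1/2$ gives the lower bound on $\mathbb E_{x_-}\tau$.

For the upper bound, note that $\mathcal L\langle x\rangle\le C$ everywhere and $\mathcal L\langle x\rangle\le-c/2$ for $|x|\ge r_0$. Consider a trial that starts in $|x|\le r_0$, runs for time $\ell^2$, and then waits for a return to that ball. Its mean duration is at most $C\ell^2$. By Proposition 3.8, the mean number of trials until $\tau$ is at most $e^{S/\epsilon+(K+o(1))\Lambda}$. This proves the expansion in Theorem 2.1. ∎

### 4.2. One dimension

Let $n=1$ and $x_-<x_+$. On a saturated arc, $\dot p=0$ gives $V''(\gamma)=0$, while $k>0$ gives $V'''(\gamma)\ne0$. So $\gamma$ is constant on the arc and pays a positive action there. Deleting the arc would lower the action, which is impossible. Hence $K=0$.

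Let $q^*(x)=\max\{q\in[0,\theta]:\Psi(q)\le qV'(x)\}$. Applying (3.1) to a primitive of $q^*$ bounds $S$ from below. The inequality $W'\le q^*$ almost everywhere bounds it from above. Together they give
$$S=\int_{x_-}^{x_*}q^*(x)\,dx.$$
This is the barrier of [7, 8], including the range where the optimal path jumps.

### 4.3. A quartic double well with $K>0$

Consider
$$V(y,z)=\frac{y^4}4-\frac{y^2}2(1+z^2)+\frac{z^4}2+z.$$
On $z=0$ it is the potential used in [8]. Its quartic part is positive definite. Its critical points are the saddle $(0,-2^{-1/3})$ and the minima $(\pm\sqrt{1+z_0^2},z_0)$, where $z_0$ is the real root of $z^3-z+1$. They are nondegenerate, and the two basins are the half-planes $\pm y>0$. So (V) holds.

**Proposition 4.1.** *Fix $D$ and $\alpha$, and let $\nu$ vary so that $\theta\to0$ and $\psi'(\theta)\to0$. Then $S\to1/(2D)$ and*
$$\liminf K\ge\frac14\Big(\frac4D\Big)^{1/3}(\alpha-1)^{2/3}\,\mathrm B\Big(\frac13,\frac13\Big)>0,$$
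*where $\mathrm B$ is Euler's beta function.*

For $\nu(du)=\lambda\rho(u/h)\,du/h$ with fixed $\rho$, this is the whole regime $1\ll h\ll1/\lambda$. It is the regime in which [7, 8] locate the non-Gaussian effects.

*Proof.* Split the action as $I_y+I_z$ according to the coordinates of the noise, and put $f(y)=y^3-y$. A path may jump to $z=0$ and hold $z$ there while $y$ crosses the one-dimensional barrier. Since $L(ve)\le\theta|v|$, this gives $\limsup S\le1/(2D)$.

Now take any instanton for each noise. While $-1\le y\le0$, we have $Dp_y=\dot y+f+|y|z^2$, and so
$$(Dp_y)^2=4f\dot y+(Dp_y-2f)^2+4f|y|z^2.$$
The first term contributes exactly $1/(2D)$ to $I_y=\frac D2\int p_y^2$. Hence $S\to1/(2D)$ and $I_z\to0$, and the integrals of the other two terms tend to zero.

Shift time so that $y(0)=-1/2$. By Gronwall's lemma, $y$ converges locally uniformly to the solution $y_0$ of $\dot y_0=f(y_0)$ with $y_0(0)=-1/2$. Also $z\to0$ in $L^2_{\rm loc}$. The equation
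$$\dot p_y=(3y^2-1-z^2)p_y-2yzp_z$$
then shows that $p_y\to2f(y_0)/D$ locally uniformly.

Fix a bounded time interval. Shortly before it there is a time with $|z|\le2$. For $|y|\le1$ and $|z|\ge2$, the force $-V_z=-2z^3+y^2z-1$ points inward. Young's inequality therefore gives $\theta(|z|-2)\le I_z+C\Psi(\theta e)\to0$ on the interval. Consequently
$$k=2|y|p_y+12zp_z\longrightarrow k_0:=4y_0^2(1-y_0^2)/D>0$$
uniformly, also along jump segments.

By Lemma 3.2, $\mu$ has density $g/k$ on the contact set $\{|p_z|=\theta\}$. On that set,
$$0=\dot p_z=z(2|y|p_y+6zp_z)-y^2p_z,$$
so $z=O(\theta)$. Substituting in the formula for $g$ gives $g/k\to1$ uniformly there.

Since $\mu$ acts only when $z=O(\theta)$, the inward force keeps $z$ bounded. Hence $V_z\to1$ in $L^1$, and
$$d\mu=dz+(V_z-\partial_{p_z}\Psi(p))\,dt\longrightarrow dt$$
as distributions. So the contact set fills the interval up to vanishing measure.

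As the interval was arbitrary, $\liminf K\ge\frac12(\alpha-1)^{2/3}\int_{\mathbb R}k_0^{1/3}dt$. Finally,
$$\int_{\mathbb R}k_0^{1/3}dt=\Big(\frac4D\Big)^{1/3}\int_0^1\frac{ds}{s^{1/3}(1-s^2)^{2/3}}=\frac12\Big(\frac4D\Big)^{1/3}\mathrm B\Big(\frac13,\frac13\Big).\qquad∎$$

Adding further coordinates with a decoupled harmonic potential changes neither $S$ nor $K$. This covers every $n\ge2$ and completes the proof of Theorem 2.1.

## 5. Conclusions and open problems

We have proved a two-term Arrhenius law for bistable systems driven by Lévy noise with tails $|u|^{-1-\alpha}e^{-\theta|u|}$, $\alpha>1$. The first term depends only on the cumulant-generating function and the potential. The second depends explicitly on the tail exponent $\alpha$ and on the saturated arcs of the instanton. When $K>0$, the ratio $\mathbb E\tau/e^{S/\epsilon}$ grows faster than every power of $1/\epsilon$, so no Eyring–Kramers formula with a power-law prefactor can hold. This already happens in a planar quartic double well.

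The theorem does not identify the terms below order $\epsilon^{-1/3}(\log1/\epsilon)^{2/3}$, and in particular gives no prefactor when $K=0$. It also leaves out $\alpha\le1$, where $\psi'(\theta)$ is infinite and the excess forcing $m$ is absent. Natural next cases are degenerate Gaussian parts, multiplicative noise, and jumps in several directions, where interacting sawtooth patterns should replace the one-dimensional estimate of Lemma 3.5.
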